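# Finite two-dimensional proof systems without sufficient expressiveness

Claude

*Autonomous unpublished manuscript*

**Abstract.** A logic with no finite Hilbert-style axiomatization may acquire one when its rules can handle rejected formulas as well as accepted ones. Greati and Marcos showed this for the paraconsistent logic **mCi**, and obtained finite analytic two-dimensional systems for the finite non-deterministic matrices that become sufficiently expressive when a second set of truth-values is distinguished. We remove that hypothesis. The logic of every finite partial non-deterministic matrix has a finite analytic two-dimensional system in its own language. If the matrix has at most $w$ designated and at most $w$ undesignated values, analyticity holds relative to $1+\lceil\log_2 w\rceil$ unary formulas, and this number is optimal for every $w\ge3$. We then determine all logics over finite signatures that are finitely axiomatizable in two dimensions. If some connective has arity at least two, they are exactly the recursively enumerable standard logics. Otherwise, they are exactly the logics of finite families of finite non-deterministic matrices. Finally, we give **mCi** a system of 17 rules with the ordinary subformula property.

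## 1 Introduction

A Hilbert-style system, or *H-system*, presents a logic by selecting some of its consecutions as rules from which all the others are derived. Such a presentation is most useful when it is *finite*, that is, given by finitely many schemas, and *analytic*, so that a derivation needs only the subformulas of its goal and their images under a fixed finite set $\Theta$ of unary formulas. Whether a logic has a presentation of this kind depends on what a rule is allowed to say.

Shoesmith and Smiley [16] allowed rules to have several conclusions, and proved that every finite deterministic matrix is then finitely axiomatizable. Caleiro and Marcelino [6, 15] obtained finite analytic systems for finite partial non-deterministic matrices that are *sufficiently expressive*, meaning that unary formulas tell their truth-values apart. This hypothesis cannot simply be dropped (see [13, Example 1]), and it was later shown to be undecidable [11]. It can be enforced by adding connectives, but these may then occur in derivations. The finitely axiomatizable logics of this one-dimensional setting have been characterized by means of ultraproducts [7].

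Another way forward keeps the language and adds a judgment. In the two-dimensional logics of [5], formulas may be accepted and, independently, rejected. Greati, Marcelino and Marcos [12] introduced H-systems for these logics and axiomatized the sufficiently expressive two-dimensional matrices. The work closest to ours is that of Greati and Marcos [13]. They proved that **mCi** has no finite one-dimensional H-system, although it has a finite analytic two-dimensional one. Their general result [13, Proposition 2] covers any finite matrix whose inseparable pairs of values can be separated using a second set of distinguished values on the same algebra.

Our first goal is to show that no expressiveness hypothesis is needed: *every* finite partial non-deterministic matrix has a finite analytic two-dimensional H-system (Theorem 1). The main idea is to record the truth-value of a formula in the rejection or non-rejection of certain larger formulas, chosen so that no two records overlap. We also prove that the resulting bound on $|\Theta|$ is exactly optimal (Theorem 2).

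Our second goal is to find out how far the second dimension reaches. We characterize the logics that are finitely axiomatizable in two dimensions (Theorem 3). It follows that further dimensions yield no new finitely axiomatizable logics, with or without analyticity. One half of the characterization is a propositional counterpart of the theorems of Kleene [14] and of Craig and Vaught [8] on finite axiomatizability with additional predicates.

Section 2 fixes notation, and Section 3 recalls H-systems in a form that allows any number of dimensions. Section 4 axiomatizes all finite matrices, and Section 5 proves the matching lower bound. Section 6 contains the characterization. Section 7 returns to **mCi** and improves on the system of [13]. The longer proofs are given in full in the appendix.

## 2 Preliminaries

Throughout, $\Sigma$ is a finite signature and $\Sigma_k$ is its set of $k$-ary connectives. We call $\Sigma$ *branching* if it has a connective of arity at least two, and *linear* otherwise. The set of formulas over the variables $p_0,p_1,\dots$ is denoted by $L$. Other lowercase letters, such as $p,q,r$, also stand for variables. A set of formulas is *closed* if it contains the subformulas of its members.

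A formula is *unary* if its set of variables is $\{p\}$. The letter $\Theta$ always denotes a finite set of unary formulas with $p\in\Theta$. For $S\subseteq L$ we put
$$\Theta(S):=\{\theta(\varphi)\mid\theta\in\Theta,\ \varphi\in S\}.$$

An *nd-matrix* $\mathbb M$ consists of a non-empty set $V$ of values, a set $D\subseteq V$ of designated values, and a map $f_{\mathbb M}:V^k\to\mathcal P(V)$ for each $f\in\Sigma_k$. Empty outputs are allowed. A *valuation* is a map $v:L\to V$ such that
$$v(f(\varphi_1,\dots,\varphi_k))\in f_{\mathbb M}(v(\varphi_1),\dots,v(\varphi_k))$$
for all compounds. Its *bivaluation* is the characteristic function of $v^{-1}[D]$. If $v$ is a valuation and $\sigma$ a substitution, then $v\circ\sigma$ is a valuation. We call $\mathbb M$ *finite* if $V$ is finite, and its *width* is then $\max(|D|,|V\setminus D|)$.

## 3 Consequence relations and H-systems

A map $y:L\to\{0,1\}$ *satisfies* a pair $(\Phi,\Psi)$ of sets of formulas unless it is $1$ throughout $\Phi$ and $0$ throughout $\Psi$. A (one-dimensional) *logic* is a relation $\rhd$ between sets of formulas that obeys overlap, dilution and cut. Equivalently [16], it is the collection of pairs satisfied by all members of some set of maps $L\to\{0,1\}$. A logic is *standard* if it is substitution-invariant and finitary. It is *recursively enumerable* (r.e.) if the set of its finite pairs is. The logic $\rhd_{\mathbb M}$ of an nd-matrix is determined by its bivaluations, and the logic of a family of nd-matrices by the bivaluations of all its members.

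We describe dimensions by signs. In dimension $d\ge1$, a *signed formula* is an expression $i{:}\varphi$ with $0\le i<d$. We write $\mathsf Y\varphi$ for $0{:}\varphi$ and $\mathsf N\varphi$ for $1{:}\varphi$. A *statement* $\Gamma/\Delta$ is a pair of sets of signed formulas. It *lies in* $\Lambda\subseteq L$ if all its underlying formulas belong to $\Lambda$. A *$d$-dimensional H-system* $R$ is a set of finite statements, called *rules*. Their images under substitutions are called *instances*.

An *$R$-proof* of $\Gamma/\Delta$ is a finite tree, labelled with sets of signed formulas or with $*$, such that:

- the label of the root is contained in $\Gamma$;
- for each inner node, with label $G$, there is an instance $\Gamma'/\Delta'$ with $\Gamma'\subseteq G$ such that the children are labelled $G\cup\{\delta\}$ for $\delta\in\Delta'$, with a single child $*$ if $\Delta'=\varnothing$;
- the label of each leaf is $*$ or meets $\Delta$.

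The proof is *within* $\Lambda$ if all formulas in its labels belong to $\Lambda$. The system is *$\Theta$-analytic* if every provable statement has a proof within $\Theta(S)$, where $S$ is the set of subformulas of the statement. It is *analytic* if this holds for some $\Theta$, and has the *subformula property* if it holds for $\Theta=\{p\}$.

We say that $R$ *axiomatizes* $\rhd$ when
$$\Phi\rhd\Psi\quad\text{iff}\quad\mathsf Y\Phi/\mathsf Y\Psi\text{ has an $R$-proof}.$$
For $d=1$ these are the usual multiple-conclusion systems. For $d=2$ they are the systems of [12, 13], with $\mathsf Y$ for acceptance and $\mathsf N$ for rejection. In the terminology of those papers, $R$ axiomatizes the logic that inhabits its $\mathsf t$-aspect.

A *labelling* of $\Lambda$ is a map $b=(b_0,\dots,b_{d-1}):\Lambda\to\{0,1\}^d$. It makes $i{:}\varphi$ *true* if $b_i(\varphi)=1$. It *falsifies* $\Gamma/\Delta$ if it makes all of $\Gamma$ and none of $\Delta$ true, and *satisfies* it otherwise. An *$R$-labelling* of $\Lambda$ satisfies all instances that lie in $\Lambda$. A *model* of $R$ is an $R$-labelling of $L$. The next two lemmas are signed versions of familiar facts [6, 12, 16].

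**Lemma 1.** *A statement lying in $\Lambda$ has an $R$-proof within $\Lambda$ iff every $R$-labelling of $\Lambda$ satisfies it.*

*Proof.* Suppose an $R$-labelling falsifies $\Gamma/\Delta$. In a proof within $\Lambda$, it would make the label of the root true, and every inner node with a true label would have a child with a true label. This leads to a leaf whose label is not $*$ and misses $\Delta$, which is impossible.

Conversely, suppose no $R$-labelling falsifies $\Gamma/\Delta$. By propositional compactness, there are finitely many instances lying in $\Lambda$ such that every labelling falsifying $\Gamma/\Delta$ falsifies one of them. Start with a root labelled $\Gamma$. If a label $G$ misses $\Delta$, the labelling that makes exactly $G$ true falsifies one of these instances, and we expand the node by it. No instance is used twice on a branch, so the process ends with a proof. ∎

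Thus $R$ axiomatizes the logic determined by the maps $b_0$, where $b$ ranges over its models.

**Lemma 2.** *$R$ is $\Theta$-analytic iff, for every closed $S$, every $R$-labelling of $\Theta(S)$ agrees on $S$ with a model of $R$.*

*Proof.* Sufficiency follows from Lemma 1, applied to $L$ and to $\Theta(S)$. For necessity, let $b$ be an $R$-labelling of $\Theta(S)$. Split the signed formulas over $S$ into those true under $b$, forming $\Gamma$, and the others, forming $\Delta$. Then $\Gamma/\Delta$ has no proof within $\Theta(S)$, and so has no proof at all. Some model falsifies it, and that model agrees with $b$ on $S$. ∎

We will obtain several systems in the same way. Let $K$ be a set of labellings of $L$ such that $c\circ\sigma\in K$ for every $c\in K$ and every substitution $\sigma$. For finite $F\subseteq L$, let $R(K,F)$ consist of the statements lying in $F$ that all members of $K$ satisfy. This system is finite, and every member of $K$ is a model of it.

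**Lemma 3.** *Let $b$ be an $R(K,F)$-labelling of $\Lambda$. If $E\subseteq F$ and $\sigma[E]\subseteq\Lambda$, then some member of $K$ agrees with $b\circ\sigma$ on $E$.*

*Proof.* Split the signed formulas over $E$ into $\Gamma$ and $\Delta$ according to their truth under $b\circ\sigma$. If the conclusion fails, then $\Gamma/\Delta$ is a rule, and $b$ falsifies its instance under $\sigma$. ∎

## 4 Every finite nd-matrix is finitely axiomatizable in two dimensions

We first allow enough dimensions to write each value in binary. This step adapts the known use of signs for non-deterministic values [3] and the extension argument for partial matrices [4].

**Lemma 4.** *If $\mathbb M$ is finite and has width at most $2^{d-1}$, then $\rhd_{\mathbb M}$ is axiomatized by a finite $d$-dimensional H-system with the subformula property.*

*Proof.* Identify $V$ with a subset of $\{0,1\}^d$ in such a way that a value is designated iff its coordinate $0$ equals $1$. The valuations then form a set $K$ of labellings. Take $n\ge2^d$ at least as large as every arity, and put
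$$F:=\{p_1,\dots,p_n\}\cup\{f(p_1,\dots,p_k)\mid k\ge0,\ f\in\Sigma_k\},\qquad R:=R(K,F).$$

Let $b$ be an $R$-labelling of a closed set $S$. By Lemma 3 with $E\subseteq\{p_1,\dots,p_n\}$, the set $b[S]$ is contained in the range $U$ of some valuation. Since $U$ is such a range, $f_{\mathbb M}(\bar x)\cap U\ne\varnothing$ for all $f\in\Sigma_k$ and $\bar x\in U^k$. By Lemma 3 with $E=\{p_1,\dots,p_k,f(p_1,\dots,p_k)\}$, the map $b$ obeys the valuation condition at every compound in $S$. Hence $b$ extends, by recursion on formulas, to a valuation with values in $U$.

Lemma 2 now gives the subformula property. The case $S=L$ shows that the models of $R$ are exactly the valuations. ∎

Over a branching signature, all the auxiliary signs can be simulated by one.

**Definition 1.** Let $\Sigma$ be branching. Fix a connective $f$ of arity at least two, and write $\varphi\star\psi$ for $f(\varphi,\psi,\dots,\psi)$. Define unary formulas by $\tau_0:=p$ and $\tau_{i+1}:=p\star\tau_i$. Put
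$$(0{:}\varphi)^\dagger:=\mathsf Y\varphi,\qquad(i{:}\varphi)^\dagger:=\mathsf N\,\tau_i(\varphi)\quad(i\ge1),$$
and extend $\dagger$ elementwise to statements and systems.

For $i\ge1$, the first argument of $\tau_i(\varphi)$ is $\varphi$, and the length of $\tau_i(\varphi)$ grows with $i$. Therefore
$$\tau_i(\varphi)=\tau_j(\psi)\ \text{ with }i,j\ge1\quad\text{implies}\quad\varphi=\psi\text{ and }i=j.\tag{Inj}$$

**Proposition 1.** *Let $\Sigma$ be branching and let $R$ be a $d$-dimensional H-system. The two-dimensional system $R^\dagger$ axiomatizes the same logic as $R$. If $R$ is $\Theta$-analytic, then $R^\dagger$ is $\Theta'$-analytic for $\Theta':=\{\tau_i(\theta)\mid0\le i<d,\ \theta\in\Theta\}$.*

*Proof.* For a two-dimensional labelling $c$, put
$$c^\downarrow(\varphi):=\big(c_0(\varphi),\,c_1(\tau_1(\varphi)),\dots,c_1(\tau_{d-1}(\varphi))\big)$$
wherever this is defined. Then $c$ satisfies the translation of a statement iff $c^\downarrow$ satisfies the statement. As $\dagger$ commutes with substitutions, a labelling $c$ of $L$ is a model of $R^\dagger$ iff $c^\downarrow$ is a model of $R$. By (Inj), every $d$-dimensional labelling of $L$ has the form $c^\downarrow$. Since $c$ and $c^\downarrow$ share coordinate $0$, the first claim follows.

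Now let $R$ be $\Theta$-analytic, let $S$ be closed, and let $c$ be an $R^\dagger$-labelling of $\Theta'(S)$. Then $c^\downarrow$ gives an $R$-labelling of $\Theta(S)$, so it agrees on $S$ with a model $b$ of $R$. Using (Inj), define a labelling $c'$ of $L$ by $c'_0:=b_0$ and
$$c'_1(\psi):=\begin{cases}b_i(\varphi)&\text{if }\psi=\tau_i(\varphi)\text{ with }1\le i<d,\\ c_1(\psi)&\text{if $\psi$ has no such form and }\psi\in S,\\ 0&\text{otherwise.}\end{cases}$$
Then $(c')^\downarrow=b$, so $c'$ is a model of $R^\dagger$. If $\tau_i(\varphi)\in S$ with $1\le i<d$, then $\varphi\in S$, and so $b_i(\varphi)=c_1(\tau_i(\varphi))$. Thus $c'$ agrees with $c$ on $S$, and Lemma 2 applies. ∎

A linear signature may have no formulas satisfying (Inj). There we use a different encoding: the value of a rejected formula is the number of connectives that must be prefixed to it to reach the next rejected formula. The idea of spreading the state of an automaton over an additional binary track comes from formal language theory; see Crespi Reghizzi and San Pietro [9]. Here the encoding must also be stable under substitution and recoverable from any closed set of formulas.

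**Lemma 5.** *If $\Sigma$ is linear, the logic of any finite family of finite nd-matrices is axiomatized by a finite two-dimensional H-system with the subformula property.*

Together, these results give the main theorem.

**Theorem 1.** *Let $\mathbb M$ be any finite nd-matrix, of width $w$. Then $\rhd_{\mathbb M}$ is axiomatized, over the same signature, by a finite $\Theta$-analytic two-dimensional H-system with*
$$|\Theta|\le1+\lceil\log_2w\rceil.$$
*If $w\le2$ or the signature is linear, one may take $\Theta=\{p\}$.*

*Proof.* For linear signatures use Lemma 5, and for $w\le2$ use Lemma 4 with $d=2$. Otherwise apply Lemma 4 with $d=1+\lceil\log_2w\rceil$, followed by Proposition 1. This gives $\Theta=\{\tau_0,\dots,\tau_{d-1}\}$. ∎

## 5 The bound on $\Theta$ cannot be improved

We now exhibit, for each width, a logic for which no finite system does better than Theorem 1.

**Definition 2.** For $w\ge2$, let $k:=\lceil2\log_2w\rceil$. The nd-matrix $\mathbb M_w$ has values $1,\dots,w,\mathbf t$, of which only $\mathbf t$ is designated. It has a single connective $\mathsf e$, of arity $2k+1$. For $k$-tuples $\bar x,\bar y$ of values and a value $z$,
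$$\mathsf e_{\mathbb M_w}(\bar x,\bar y,z):=\begin{cases}\{\mathbf t\}&\text{if }\bar x=\bar y\text{ and }z=\mathbf t,\\ \{1,\dots,w\}&\text{otherwise.}\end{cases}$$

**Example 1.** If $p$ receives an undesignated value in $\mathbb M_w$, every other unary formula can receive each of the values $1,\dots,w$. So only $p$ can separate two undesignated values, whatever second set of values is distinguished. Since one set divides these values into at most two classes, [13, Proposition 2] does not apply to $\mathbb M_w$ for $w\ge3$, whereas Theorem 1 does.

The lower bound rests on the transitivity of the equality expressed by $\mathsf e$. If a system records too little about each formula, two unequal tuples look alike to it, and no rule of bounded size detects a switch between them in a long chain of equalities. This last step is a cut-and-paste argument of the kind familiar from monadic second-order logic [10].

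**Lemma 6.** *If a finite $\Theta$-analytic $d$-dimensional H-system axiomatizes $\rhd_{\mathbb M_w}$, then $w\le2^{(d-1)m}$, where $m:=\max(1,|\Theta|-1)$.*

**Theorem 2.** *Let $w\ge3$. The nd-matrix $\mathbb M_w$ has width $w$, and:*

1. *its logic has no finite analytic one-dimensional H-system;*
2. *every finite $\Theta$-analytic two-dimensional H-system for it has $|\Theta|\ge1+\lceil\log_2w\rceil$;*
3. *every finite H-system for it with the subformula property has at least $1+\lceil\log_2w\rceil$ dimensions.*

*Proof.* Apply Lemma 6 with $d=1$, with $d=2$, and with $\Theta=\{p\}$, respectively. In the second case $m\ge\lceil\log_2w\rceil\ge2$, so $m=|\Theta|-1$. ∎

Thus both Theorem 1 and Lemma 4 are optimal. In particular, no fixed number of dimensions secures the ordinary subformula property for all finite nd-matrices.

## 6 The logics that are finitely axiomatizable in two dimensions

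A logic axiomatized by a finite H-system, in any dimension, is standard and r.e., because proofs are finite, can be enumerated, and are preserved by substitution. Over a branching signature there is no other obstacle. Following the strategy of [8, 14], we use auxiliary signs to enumerate the valid consecutions and to say that their instances are satisfied.

**Lemma 7.** *If $\Sigma$ is branching, every standard r.e. logic $\rhd$ is axiomatized by a finite H-system of some dimension. If, moreover, $\Phi\rhd\Psi$ always implies $\Phi\rhd\{\psi\}$ for some $\psi\in\Psi$, then every rule can be taken to have exactly one conclusion.*

Over a linear signature, a finite system carries only a bounded amount of information about each formula.

**Lemma 8.** *If $\Sigma$ is linear, every logic axiomatized by a finite H-system of any dimension is the logic of a finite family of finite nd-matrices.*

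**Theorem 3.** *Let $\rhd$ be a logic over a finite signature $\Sigma$.*

1. *If $\Sigma$ is branching, $\rhd$ is axiomatizable by a finite two-dimensional H-system iff it is standard and recursively enumerable.*
2. *If $\Sigma$ is linear, $\rhd$ is axiomatizable by a finite two-dimensional H-system iff it is the logic of a finite family of finite nd-matrices. The system can then be chosen with the subformula property.*

*Proof.* The first item follows from the observation opening this section, Lemma 7 and Proposition 1. The second follows from Lemmas 5 and 8. ∎

**Corollary 1.** *A logic with a finite H-system of any dimension has a finite two-dimensional one. The same holds for finite analytic H-systems.*

*Proof.* Use Proposition 1 for branching signatures, and Lemmas 8 and 5 for linear ones. ∎

**Corollary 2.** *Let $\vdash$ be a substitution-invariant, finitary, r.e. Tarskian consequence relation over a branching signature. There is a finite two-dimensional H-system, all of whose rules have exactly one conclusion, that proves $\mathsf Y\Phi/\mathsf Y\psi$ iff $\Phi\vdash\psi$.*

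*Proof.* Let $\Phi\rhd\Psi$ mean that $\Phi\vdash\psi$ for some $\psi\in\Psi$. This is the logic determined by the characteristic functions of the theories of $\vdash$, and it is standard and r.e. Apply the second part of Lemma 7, and then Proposition 1, whose translation preserves the number of conclusions. ∎

**Example 2.** Analyticity cannot be added to Theorem 3(1). Let $X$ be an r.e. non-recursive set of positive integers, and consider the logic with axioms $\tau_i$, for $i\in X$, and no other rules. It is standard and r.e. By (Inj), $\varnothing\rhd\{\tau_i\}$ iff $i\in X$, so it is undecidable. By Lemma 1, however, every logic with a finite analytic system is decidable.

## 7 A proof system for mCi with the subformula property

Particular logics may need less than the general bound. For **mCi**, Greati and Marcos [13] give a $\{p,{\circ}p\}$-analytic system with 28 rules. We show that a different use of the second dimension gives the subformula property itself.

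As in [13], we take **mCi** to be the logic of Avron's nd-matrix [2], with values $f,F,I,T,t$ and designated values $I,T,t$. Each of $\wedge,\vee,\supset$ outputs $\{I,t\}$ when the classical table, applied to the designation of the arguments, gives truth. Otherwise it outputs $\{f\}$. The unary connectives are interpreted as follows.

| | $f$ | $F$ | $I$ | $T$ | $t$ |
|---|---|---|---|---|---|
| $\neg$ | $\{I,t\}$ | $\{T\}$ | $\{I,t\}$ | $\{F\}$ | $\{f\}$ |
| $\circ$ | $\{T\}$ | $\{T\}$ | $\{F\}$ | $\{T\}$ | $\{T\}$ |

Let $R_{\mathbf{mCi}}$ consist of the following 17 rules, in which the sign $\mathsf Y$ is omitted:

$$\frac{q}{p\supset q}\qquad\frac{}{p,\ p\supset q}\qquad\frac{p,\ p\supset q}{q}$$

$$\frac{p,\ q}{p\wedge q}\qquad\frac{p\wedge q}{p}\qquad\frac{p\wedge q}{q}\qquad\frac{p}{p\vee q}\qquad\frac{q}{p\vee q}\qquad\frac{p\vee q}{p,\ q}$$

$$\frac{}{p,\ \neg p}\,\mathrm c_1\qquad\frac{}{p,\ {\circ}p}\,\mathrm c_2\qquad\frac{}{\neg p,\ {\circ}p}\,\mathrm c_3\qquad\frac{p,\ \neg p,\ {\circ}p}{}\,\mathrm c_4$$

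$$\frac{}{\mathsf N{\circ}p}\,\mathrm n_1\qquad\frac{\mathsf Np}{\mathsf N\neg p}\,\mathrm n_2\qquad\frac{\mathsf Np}{{\circ}p}\,\mathrm n_3\qquad\frac{\mathsf Np,\ p,\ \neg p}{}\,\mathrm n_4$$

**Theorem 4.** *$R_{\mathbf{mCi}}$ axiomatizes* **mCi** *and has the subformula property.*

*Proof.* Given a valuation $v$, make $\mathsf Y\varphi$ true iff $v(\varphi)$ is designated, and $\mathsf N\varphi$ true iff $v(\varphi)\in\{T,F\}$. By the tables, $\varphi$ and $\neg\varphi$ are both designated iff $v(\varphi)=I$, which holds iff ${\circ}\varphi$ is undesignated. At least one of $\varphi,\neg\varphi$ is designated. The set $\{T,F\}$ is closed under $\neg$ and contains the outputs of $\circ$. So we have a model.

Conversely, let $b$ be a model, and let $C$ be the set of formulas $\neg^j{\circ}\psi$ with $j\ge0$. By $\mathrm n_1,\mathrm n_2,\mathrm n_4$ and $\mathrm c_1$, we have $b_0(\neg\varphi)=1-b_0(\varphi)$ for $\varphi\in C$. On $C$, let $v(\varphi)$ be $T$ or $F$ according as $b_0(\varphi)$ is $1$ or $0$. Outside $C$, let $v(\varphi)$ be $f$ if $b_0(\varphi)=0$, be $I$ if $b_0(\varphi)=b_0(\neg\varphi)=1$, and be $t$ otherwise.

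The first nine rules show that $v$ respects the binary connectives. By $\mathrm c_2$–$\mathrm c_4$, we have $v({\circ}\varphi)=F$ iff $v(\varphi)=I$, so $v$ respects $\circ$. Since $\varphi\in C$ iff $\neg\varphi\in C$, the definition of $v$ and $\mathrm c_1$ show that it respects $\neg$. Thus $v$ is a valuation with bivaluation $b_0$, and the first claim follows.

For the second claim, let $b$ be an $R_{\mathbf{mCi}}$-labelling of a closed set $S$. Let $\chi\notin S$ have all its proper subformulas in $S$. We extend $b$ to $S\cup\{\chi\}$. As $\chi$ is not a proper subformula of any member of this set, it can occur in a new instance only as the image of a compound. Put $b_1(\chi):=1$, which takes care of $\mathrm n_1$ and $\mathrm n_2$.

- If $\chi$ is a variable, choose $b_0(\chi)$ freely. If it is a binary compound, use the classical table.
- If $\chi=\neg\varphi$, put $b_0(\chi):=1$ iff either $b_0(\varphi)=0$, or ${\circ}\varphi\in S$ and $b_0({\circ}\varphi)=0$. Then $\mathrm c_1$ and $\mathrm c_3$ hold. If $b_0(\varphi)=b_0(\chi)=1$, then ${\circ}\varphi\in S$ and $b_0({\circ}\varphi)=0$, so $b_1(\varphi)=0$ by $\mathrm n_3$. This gives $\mathrm c_4$ and $\mathrm n_4$.
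- If $\chi={\circ}\varphi$, put $b_0(\chi):=0$ iff $\neg\varphi\in S$ and $b_0(\varphi)=b_0(\neg\varphi)=1$. Then $\mathrm c_2$–$\mathrm c_4$ hold, and $\mathrm n_3$ follows from $\mathrm n_4$.

Iterating along an enumeration of $L\setminus S$ that lists subformulas first, we extend $b$ to a model. Lemma 2 concludes the proof. ∎

## 8 Concluding remarks

Sufficient expressiveness turns out to be irrelevant to the existence of finite analytic two-dimensional systems for finite nd-matrices. Further dimensions can reduce the set $\Theta$, but they axiomatize no further logics.

In our general constructions, rejection is used for bookkeeping. The product of [13], when it applies, also places a prescribed second logic in the other dimension, and we make no corresponding claim. Nor have we tried to minimize the number of rules.

We leave two questions open. The first is to find a semantic description of the logics over branching signatures that have finite *analytic* two-dimensional systems. The second is to determine the optimal size of $\Theta$ over a fixed branching signature, since the arity of the connective of $\mathbb M_w$ grows with $w$.

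## A Detailed proofs

Over a linear signature, an *atom* is a variable or a constant. Every formula is uniquely of the form $u\alpha$, with $u$ a word over $\Sigma_1$ and $\alpha$ an atom. A *path of length $n$* is a sequence $\varphi,\ g_1\varphi,\ \dots,\ g_n\cdots g_1\varphi$ with each $g_i\in\Sigma_1$.

**Lemma 5.** *If $\Sigma$ is linear, the logic of any finite family of finite nd-matrices is axiomatized by a finite two-dimensional H-system with the subformula property.*

*Proof.* Discard the matrices that have no valuations. If none remains, the rule $\varnothing/\varnothing$ suffices. Otherwise call them $\mathbb M_1,\dots,\mathbb M_r$, and assume that their sets of values partition $\{1,\dots,n\}$.

A *run of $\mathbb M_j$* is a pair $\rho=(v,h)$, where $v$ is a valuation of $\mathbb M_j$ and $h:L\to\{0,\dots,n-1\}$ satisfies, for all $g\in\Sigma_1$,
$$h(g\varphi)=\begin{cases}h(\varphi)-1&\text{if }h(\varphi)>0,\\ v(\varphi)-1&\text{if }h(\varphi)=0.\end{cases}$$
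Every valuation is part of a run, since $h$ may be chosen freely on atoms. The labelling $\hat\rho$ makes $\mathsf Y\varphi$ true iff $v(\varphi)$ is designated, and $\mathsf N\varphi$ true iff $h(\varphi)=0$. The recursion gives two facts.

- **(a)** Among any $n$ consecutive formulas on a path, one has $h=0$.
- **(b)** If $h(\varphi)=0$, then on any path of length $n$ from $\varphi$, the next formula with $h=0$ occurs after exactly $v(\varphi)$ steps.

Runs are closed under composition with substitutions. Let $K$ be the set of all $\hat\rho$, and put
$$F:=\{u\alpha\mid|u|\le3n,\ \alpha\in\{p_1,\dots,p_r\}\cup\Sigma_0\},\qquad R:=R(K,F).$$
Let $b$ be an $R$-labelling of a closed set $S$. We will extend $b$ to a member of $K$. This gives the subformula property by Lemma 2, and the case $S=L$ shows that $K$ is the set of all models.

*Local runs.* An *anchor* is either an atom, or a non-atomic $\varphi\in S$ such that $b_1(\varphi)=1$ and some path of length $n$ from $\varphi$ lies in $S$. Put $\varphi^\bullet:=\varphi$ for atoms, and $\varphi^\bullet:=p_1$ for other anchors. A run $\rho$ *fits* the anchor $\varphi$ if
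$$\hat\rho(u\varphi^\bullet)=b(u\varphi)\quad\text{whenever }|u|\le3n\text{ and }u\varphi\in S.$$
By Lemma 3, each non-atomic anchor $\varphi$ is fitted by some run $\rho_\varphi$.

By Lemma 3 and a permutation of the variables, any set of at most $r$ atoms is fitted by a single run. Hence there is a $j$ such that every atom is fitted by a run of $\mathbb M_j$. Indeed, otherwise one counterexample for each $j$ would give at most $r$ atoms with no common fitting run. Fix such a $j$, and for each atom $\alpha$ choose a fitting run $\rho_\alpha$ of $\mathbb M_j$.

*Gluing.* Write each formula as $\psi=u\varphi$, where $\varphi$ is its longest subformula that is an anchor, and define
$$\rho(\psi):=\rho_\varphi(u\varphi^\bullet).$$

If $\psi\in S$, then $|u|<2n$. Otherwise, consider the first $2n$ steps of the path from $\varphi$ to $\psi$, all of which lie in $S$. Since $\rho_\varphi$ fits $\varphi$, fact (a) gives a formula with $b_1=1$ at one of the steps $1,\dots,n$. That formula is an anchor longer than $\varphi$, a contradiction. It follows that $\hat\rho$ agrees with $b$ on $S$.

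Next we show that, for every $\psi=u\varphi$ as above and every $g\in\Sigma_1$,
$$\rho(g\psi)=\rho_\varphi(gu\varphi^\bullet).\tag{1}$$
If $g\psi$ is not an anchor, this is the definition. If it is, then $\psi\in S$, so $|gu|\le2n$. Take a path of length $n$ from $g\psi$ in $S$. It stays within $3n$ steps of $\varphi$, so both $\hat\rho_\varphi$ and $\hat\rho_{g\psi}$ reproduce $b$ along the corresponding paths. Both runs therefore have $h=0$ at the start of those paths, and by (b) they have the same value there. This proves (1).

By (1) and induction on anchors, every $\rho_\varphi$ takes a value of $\mathbb M_j$, and so is a run of $\mathbb M_j$. By (1) again, $\rho$ inherits from these runs all conditions relating $\psi$ to $g\psi$. The condition on a constant $\alpha$ is inherited from $\rho_\alpha$. Thus $\rho$ is a run, and $\hat\rho\in K$ extends $b$. ∎

**Lemma 6.** *If a finite $\Theta$-analytic $d$-dimensional H-system axiomatizes $\rhd_{\mathbb M_w}$, then $w\le2^{(d-1)m}$, where $m:=\max(1,|\Theta|-1)$.*

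*Proof.* Let $R$ be such a system, and suppose that $w>2^{(d-1)m}$. Put $T:=2^{(d-1)|\Theta|}$. Since $|\Theta|\le2m$, we have $T<w^2\le2^k$. The *type* of a formula $\varphi$ in a model $b$ is the family $(b(\theta(\varphi)))_{\theta\in\Theta}$.

Let $L_p$ be the set of unary formulas, and fix a variable $r\ne p$. Each map $\gamma:L_p\to\{1,\dots,w\}$ extends to a valuation $v^\gamma$ as follows. Put $v^\gamma(r):=\mathbf t$. Give every other formula outside $L_p$ the value $\mathbf t$ if the table requires it, and the value $1$ otherwise.

The formulas designated by $v^\gamma$ do not entail the set of undesignated ones. So by Lemma 1 we may choose a model $b^\gamma$ of $R$ whose coordinate $0$ is the bivaluation of $v^\gamma$. This coordinate vanishes on $L_p$. Hence the types of members of $L_p$ lie in a set of size $T$ that does not depend on $\gamma$.

*Step 1: for some $\gamma$, two formulas $\varphi,\psi\in L_p$ with $\gamma(\varphi)\ne\gamma(\psi)$ have the same type in $b^\gamma$.*

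For each $s\ge1$ there is $A\subseteq L_p$ with $|A|=s$ and $|\Theta(A)|\le ms+1$. If $\Theta=\{p\}$, any $s$ formulas will do. Otherwise pick $\theta\in\Theta\setminus\{p\}$ and take the iterates $A:=\{p,\theta(p),\dots,\theta^{s-1}(p)\}$. Then every member of $\Theta(A)$ other than $p$ has the form $\theta'(\xi)$ with $\theta'\in\Theta\setminus\{p\}$ and $\xi\in A$.

Consider the $w^s$ maps $\gamma$ that equal $1$ outside $A$. If the claim fails, each of them is determined by the restriction of $b^\gamma$ to $\Theta(A)$, together with a map from the $T$ types to $\{1,\dots,w\}$. Hence
$$w^s\le2^{(d-1)(ms+1)}\,w^T.$$
This is false for large $s$. Fix $\gamma,\varphi,\psi$ as claimed, and put $v:=v^\gamma$ and $b:=b^\gamma$.

*Step 2: there are distinct $\bar\alpha,\bar\beta\in\{\varphi,\psi\}^k$ such that $\mathsf e(\bar\alpha,\bar\alpha,r)$ and $\mathsf e(\bar\beta,\bar\beta,r)$ have the same type.*

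Each of the $2^k$ formulas $\mathsf e(\bar\alpha,\bar\alpha,r)$ has value $\mathbf t$. Under $v$, the value of a compound containing $r$ is determined by the values of its arguments. By induction on the unary formula $\theta$, the value of $\theta(\mathsf e(\bar\alpha,\bar\alpha,r))$ is therefore independent of $\bar\alpha$. So these $2^k$ formulas have at most $T<2^k$ types, which proves the claim.

As $v(\varphi)\ne v(\psi)$, the formula $\mathsf e(\bar\alpha,\bar\beta,r)$ is undesignated.

*Step 3: a valid statement has no analytic proof.*

Choose $\ell\ge2$ larger than the number of formulas in any rule of $R$. Take $k$-tuples $\bar q_0,\dots,\bar q_\ell$ of variables, all distinct from each other and from $r$. Put
$$\lambda_i:=\mathsf e(\bar q_{i-1},\bar q_i,r)\quad(1\le i\le\ell),\qquad\mu:=\mathsf e(\bar q_0,\bar q_\ell,r).$$
By the table, $\{\lambda_1,\dots,\lambda_\ell\}\rhd_{\mathbb M_w}\{\mu\}$. Let $S$ be the set of subformulas of this pair.

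For $1\le j\le\ell$, let $\sigma_j$ fix $r$ and send $\bar q_i$ to $\bar\alpha$ if $i<j$, and to $\bar\beta$ if $i\ge j$. For each $\xi\in S$, the type of $\sigma_j(\xi)$ is the same for all $j$ with $\lambda_j\ne\xi$:

- a variable other than $r$ is sent to $\varphi$ or $\psi$;
- $\lambda_i$, for $i\ne j$, is sent to $\mathsf e(\bar\alpha,\bar\alpha,r)$ or $\mathsf e(\bar\beta,\bar\beta,r)$;
- $r$ is always sent to $r$, and $\mu$ to $\mathsf e(\bar\alpha,\bar\beta,r)$.

For each $\chi\in\Theta(S)$, fix one representation $\chi=\theta(\xi_\chi)$ with $\theta\in\Theta$ and $\xi_\chi\in S$, taking $\xi_\chi=\chi$ when $\chi\in S$. Put
$$c(\chi):=b(\sigma_j(\chi))\quad\text{for any $j$ with }\lambda_j\ne\xi_\chi.$$
Since $\sigma_j(\chi)=\theta(\sigma_j(\xi_\chi))$, this does not depend on $j$.

An instance lying in $\Theta(S)$ has fewer than $\ell$ formulas. So there is a $j$ with $\lambda_j\ne\xi_\chi$ for all its formulas $\chi$. On that instance $c$ agrees with $b\circ\sigma_j$, which is a model. Hence $c$ is an $R$-labelling of $\Theta(S)$.

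But $c_0(\lambda_i)=1$ for all $i$, while $c_0(\mu)=0$. By Lemma 1, the provable statement $\mathsf Y\lambda_1,\dots,\mathsf Y\lambda_\ell/\mathsf Y\mu$ has no proof within $\Theta(S)$. This contradicts analyticity. ∎

**Lemma 7.** *If $\Sigma$ is branching, every standard r.e. logic $\rhd$ is axiomatized by a finite H-system of some dimension. If, moreover, $\Phi\rhd\Psi$ always implies $\Phi\rhd\{\psi\}$ for some $\psi\in\Psi$, then every rule can be taken to have exactly one conclusion.*

*Proof.* Fix computable bijective enumerations $(\chi_x)_{x\in\omega}$ of the formulas and $(\Phi_s,\Psi_s)_{s\in\omega}$ of the pairs of finite sets of formulas. The following finitely many relations on $\omega$ are r.e.

| Relation | Meaning |
|---|---|
| $\mathrm{Var}(x,i)$ | $\chi_x=p_i$ |
| $\mathrm{Con}_f(x,x_1,\dots,x_k)$, for $f\in\Sigma_k$ | $\chi_x=f(\chi_{x_1},\dots,\chi_{x_k})$ |
| $\mathrm{Emp}(s)$ | $\Phi_s=\Psi_s=\varnothing$ |
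| $\mathrm{Left}(s',s,x)$ | $\Phi_{s'}=\Phi_s\cup\{\chi_x\}$ and $\Psi_{s'}=\Psi_s$ |
| $\mathrm{Right}(s',s,x)$ | $\Phi_{s'}=\Phi_s$ and $\Psi_{s'}=\Psi_s\cup\{\chi_x\}$ |
| $\mathrm{Val}(s)$ | $\Phi_s\rhd\Psi_s$ |

We use the computational completeness of Horn clauses [1] in the following form. *For every r.e. relation on $\omega$ there is a finite set of definite Horn clauses, without equality and with zero and successor as the only function symbols, whose least Herbrand model interprets a given predicate as that relation.* Taking a union with disjoint auxiliary predicates, we obtain one finite set $C$ of such clauses whose least Herbrand model $H$, with domain $\omega$, interprets all the predicates above as indicated.

*The system.* Besides $\mathsf Y$, take one sign for each predicate of $C$, and three more signs for predicates $\mathrm{Get},\mathrm{Sub},\mathrm{Sat}$ of arities $3,3,2$. For any of these predicates $Q$, of arity $k$, let $Q_o(\varphi_1,\dots,\varphi_k)$ abbreviate the signed formula
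$$Q:\ o\star(\varphi_1\star(\cdots\star(\varphi_k\star o))).$$
It determines the formulas $o,\varphi_1,\dots,\varphi_k$ uniquely.

Let $o$ be a fresh variable. Turn each clause of $C$ into a rule, with its body as premises and its head as conclusion. In doing so, read individual variables as propositional variables, zero as $o$, the successor of $t$ as $o\star t$, and $Q$ as $Q_o$.

The system $R$ consists of these rules and the following ones. All predicates carry the subscript $o$, all lowercase letters other than $f$ are distinct variables, and there is one rule (R4) for each connective $f$.

$$\begin{aligned}
&\text{(R1)}&&\varnothing\ /\ \mathrm{Get}(o,\,a\star z,\,a)\\
&\text{(R2)}&&\mathrm{Get}(i,z,a)\ /\ \mathrm{Get}(o\star i,\,a'\star z,\,a)\\
&\text{(R3)}&&\mathrm{Var}(x,i),\ \mathrm{Get}(i,z,a)\ /\ \mathrm{Sub}(x,z,a)\\
&\text{(R4)}&&\mathrm{Con}_f(x,x_1,\dots,x_k),\ \mathrm{Sub}(x_1,z,a_1),\dots,\mathrm{Sub}(x_k,z,a_k)\ /\ \mathrm{Sub}(x,z,f(a_1,\dots,a_k))\\
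&\text{(R5)}&&\mathrm{Val}(s)\ /\ \mathrm{Sat}(s,z)\\
&\text{(R6)}&&\mathrm{Sat}(s',z),\ \mathrm{Left}(s',s,x),\ \mathrm{Sub}(x,z,a),\ \mathsf Ya\ /\ \mathrm{Sat}(s,z)\\
&\text{(R7)}&&\mathrm{Sat}(s',z),\ \mathrm{Right}(s',s,x),\ \mathrm{Sub}(x,z,a)\ /\ \mathrm{Sat}(s,z),\ \mathsf Ya\\
&\text{(R8)}&&\mathrm{Sat}(s,z),\ \mathrm{Emp}(s)\ /\ \varnothing
\end{aligned}$$

*Soundness.* Let $y:L\to\{0,1\}$ satisfy all pairs in $\rhd$. We build a model $b$ with $b_0=y$. Here the letters occurring in the rules range over arbitrary formulas.

Define $\|\varphi\|_o:=\|\psi\|_o+1$ if $\varphi=o\star\psi$, and $\|\varphi\|_o:=0$ otherwise. In particular $\|o\|_o=0$.

Define a substitution $\sigma_z$ by recursion on $z$. If $z=a\star z'$, put $\sigma_z(p_0):=a$ and $\sigma_z(p_{n+1}):=\sigma_{z'}(p_n)$. Otherwise let $\sigma_z$ be the identity.

Now let $b$ make true:

- $Q_o(\varphi_1,\dots,\varphi_k)$, for $Q$ a predicate of $C$, iff $Q(\|\varphi_1\|_o,\dots,\|\varphi_k\|_o)$ holds in $H$;
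- $\mathrm{Get}_o(i,z,a)$ iff $a=\sigma_z(p_{\|i\|_o})$;
- $\mathrm{Sub}_o(x,z,a)$ iff $a=\sigma_z(\chi_{\|x\|_o})$;
- $\mathrm{Sat}_o(s,z)$ iff $y$ satisfies $(\sigma_z[\Phi_{\|s\|_o}],\sigma_z[\Psi_{\|s\|_o}])$.

All other formulas with auxiliary signs are made false.

The map $\|\cdot\|_o$ sends $o$ to zero and the operation $\varphi\mapsto o\star\varphi$ to successor. So all instances of the translated clauses are satisfied. Rules (R1)–(R4) hold by the definition of $\sigma_z$. Rule (R5) holds because $\rhd$ is substitution-invariant. Rules (R6)–(R8) hold by the definition of satisfaction. Thus $b$ is a model, and every pair provable in $R$ belongs to $\rhd$.

*Completeness.* Let $\Phi\rhd\Psi$, and let $b$ be a model of $R$. We show that $b_0$ satisfies $(\Phi,\Psi)$. By finitarity we may assume that $\Phi$ and $\Psi$ are finite, with variables among $p_0,\dots,p_n$. Put
$$o:=p_0,\qquad\underline j:=\tau_j(o),\qquad z:=p_0\star(p_1\star(\cdots\star(p_n\star p_0))).$$

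The relations $\{(j_1,\dots,j_k)\mid Q_o(\underline{j_1},\dots,\underline{j_k})\text{ is true under }b\}$ form a Herbrand model of $C$, which therefore contains $H$. By (R1) and (R2), $\mathrm{Get}_o(\underline i,z,p_i)$ is true for all $i\le n$. By (R3), (R4) and induction on formulas, $\mathrm{Sub}_o(\underline x,z,\chi_x)$ is true whenever the variables of $\chi_x$ are among $p_0,\dots,p_n$. By (R5), $\mathrm{Sat}_o(\underline s,z)$ is true for the index $s$ of $(\Phi,\Psi)$.

Suppose that $b_0$ does not satisfy $(\Phi,\Psi)$. Then (R6) and (R7) let us delete the members of $\Phi$ and $\Psi$ one at a time, keeping $\mathrm{Sat}_o$ true of the index of the remaining pair. We reach the empty pair, contradicting (R8).

*Single conclusions.* Under the additional hypothesis, replace (R7) and (R8) by
$$\mathrm{Sat}(s',z),\ \mathrm{Right}(s',s,x),\ \mathrm{Emp}(s),\ \mathrm{Sub}(x,z,a)\ /\ \mathsf Ya.$$
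Every model of (R7) and (R8) satisfies the instances of this rule, so soundness is preserved. For completeness we may assume that $\Psi=\{\psi\}$. If $b_0$ is $1$ throughout $\Phi$, delete the members of $\Phi$ by (R6), and apply the new rule to get $b_0(\psi)=1$. Every rule now has exactly one conclusion. ∎

**Lemma 8.** *If $\Sigma$ is linear, every logic axiomatized by a finite H-system of any dimension is the logic of a finite family of finite nd-matrices.*

*Proof.* Let $R$ be the system, and choose $\ell$ such that every formula in its rules has the form $u\alpha$ with $\alpha$ an atom and $|u|\le\ell$. For a model $b$, let $t_b(\varphi)$ be the function $u\mapsto b(u\varphi)$ on words of length at most $\ell$.

Define an nd-matrix $\mathbb M_b$ with set of values $t_b[L]$. A value $x$ is designated iff coordinate $0$ of $x(\varepsilon)$ is $1$, where $\varepsilon$ is the empty word. Interpret each constant $\alpha$ by $\{t_b(\alpha)\}$, and each $g\in\Sigma_1$ by
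$$g_{\mathbb M_b}(x):=\{t_b(g\varphi)\mid t_b(\varphi)=x\}.$$
All values lie in one finite set, so only finitely many matrices arise. Moreover, $t_b$ is a valuation of $\mathbb M_b$ with bivaluation $b_0$.

Conversely, let $v$ be a valuation of $\mathbb M_b$, and put $b'(\varphi):=v(\varphi)(\varepsilon)$. If $x'\in g_{\mathbb M_b}(x)$ and $|u|<\ell$, then $x'(u)=x(ug)$. Induction on $|u|$ therefore gives
$$b'(u\varphi)=v(\varphi)(u)\qquad(|u|\le\ell).$$

Given a substitution $\sigma$, choose $\sigma'$ with $t_b(\sigma'(q))=v(\sigma(q))$ for every variable $q$. Since also $v(\alpha)=t_b(\alpha)$ for constants, $b'\circ\sigma$ and $b\circ\sigma'$ agree on all formulas in the rules of $R$. Hence $b'$ is a model, and $b'_0$ is the bivaluation of $v$.

The bivaluations of the matrices $\mathbb M_b$ are thus exactly the coordinates $0$ of the models of $R$, so the two determine the same logic. ∎
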